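\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=3.2cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\sys}{sys}
\DeclareMathOperator{\Hess}{Hess}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Sp}{\mathbb{S}}

\begin{document}

\begin{abstract}
We find the optimal joint upper bound for the relative $2$-systole of a compact $n$-manifold and the $1$-systole of its boundary, for $3\le n\le 7$ and arbitrary lower bounds on the scalar and mean curvatures. For orientable $3$-manifolds, the only topological assumption is that the boundary is not a union of spheres. The extremal manifolds are covered by explicit warped products. In particular, for $n=3$, the conditions $R\ge6$, $H\ge0$ give $\sys_1(\partial M)\le 2^{4/3}\pi/\sqrt3$, and the conditions $R\ge0$, $H\ge1$ give $\sys_2(M,\partial M)\le32\pi/27$. Both constants are attained.
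\end{abstract}

\title{Optimal Systolic Bounds for Manifolds with Boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Lower bounds on scalar curvature control the size of two-dimensional cycles. The basic example is the theorem of Bray, Brendle and Neves \cite{bbn} on area-minimising spheres in closed $3$-manifolds, a homological version of which was proved by Stern \cite{stern} using harmonic maps.

A compact Riemannian manifold $(M^n,g)$ with boundary has two systoles that are relevant to this question:
\begin{align*}
\sys_2(M,\partial M)&=\inf\{\Area(\Sigma):[\Sigma]\ne0\in H_2(M,\partial M;\Z)\},\\
\sys_1(\partial M)&=\inf\{\operatorname{Length}(\gamma):[\gamma]\ne0\in H_1(\partial M;\Z)\}.
\end{align*}
The infima are taken over integral cycles; for $n=3$, embedded ones give the same numbers. Longa related them to the scalar curvature $R_M$ and to the mean curvature $H^{\partial M}$ of the boundary.

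\begin{thm}[{\cite[Theorem 1.5]{longa}}]\label{longa}
Let $(M^3,g)$ be compact, connected and oriented, with $R_M>0$ and $H^{\partial M}\ge0$. If $H_2(M,\partial M;\Z)$ is nonzero and injects into $H_1(\partial M;\Z)$, then
\begin{equation}\label{linear}
\tfrac12\sys_2(M,\partial M)\inf_M R_M+\sys_1(\partial M)\inf_{\partial M}H^{\partial M}\le2\pi .
\end{equation}
Equality forces $M$ to be covered by the product of a spherical cap and a line.
\end{thm}

The homotopical counterpart of \eqref{linear} is due to Ambrozio \cite{ambrozio}. Barbosa and Conrado \cite{bc} extended it to $n\le7$, with rigidity when the boundary is totally geodesic, and He and Li \cite{heli} obtained refinements for capillary prisms. In their proof of the Horowitz--Myers conjecture, Brendle and Hung \cite{bh} estimated the systole of the boundary when $R_M\ge-n(n-1)$ and when $R_M\ge0$; the associated rigidity questions are treated in \cite{bh2,wang}.

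Inequality \eqref{linear} gives no information on $\sys_1(\partial M)$ when $\inf H^{\partial M}=0$, and none on $\sys_2(M,\partial M)$ in the limiting case $\inf R_M=0$. When both infima are positive, it confines the pair of systoles to a half-plane whose edge is reached at a single point. In this paper we replace that edge by the optimal curve.

We first describe the comparison spaces. Fix $n\ge3$ and $c,h\in\R$. For $\tau\in\R$, let $b(s)=1+\tau s$ and define $W(s)$ by
\[
(b^{n-2}W)''=-n(n-1)c\,b^{n-2},\qquad W(0)=0,\quad W'(0)=2 .
\]
If $b$ and $W$ are positive on $(0,a]$, then
\begin{equation}\label{tube}
\frac{ds^2}{W}+W\,d\theta^2+b^2\,|dy|^2,\qquad 0\le s\le a,\quad\theta\in\R/2\pi\Z,\quad y\in\R^{n-2},
\end{equation}
is a smooth metric on the product of a disc and $\R^{n-2}$. We call this manifold $X$ a \textit{tube}. Its scalar curvature is $-b^{2-n}(b^{n-2}W)''=n(n-1)c$. The disc has area $A(X)=2\pi a$ and perimeter $L(X)=2\pi\sqrt{W(a)}$. We say that $X$ is a \textit{$(c,h)$-model} if the mean curvature $b^{2-n}(b^{n-2}\sqrt W)'|_{s=a}$ of its boundary equals $h$. This is one equation in the two parameters $\tau$ and $a$.

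We call $M$ \textit{boundary-essential} if there are $\omega_1,\dots,\omega_{n-2}\in H^1(M;\Z)$ whose cup product is nonzero in $H^{n-2}(\partial M;\Z)$. For an oriented $3$-manifold, the image of $H^1(M)$ in $H^1(\partial M)$ has half the rank. So for $n=3$ the condition just says that some component of $\partial M$ is not a sphere, that is, $\sys_1(\partial M)<\infty$. This is weaker than the hypothesis of Theorem \ref{longa}.

Our main result is the following.

\begin{thm}\label{main}
Let $(M^n,g)$, $3\le n\le7$, be compact, connected, oriented and boundary-essential. Assume that $R_M\ge n(n-1)c$ and $H^{\partial M}\ge h$, where
\begin{equation}\label{range}
h\ge0\qquad\text{and}\qquad h^2+(n-1)^2c>0 .
\end{equation}
Then there is a $(c,h)$-model $X$ such that
\[
\sys_2(M,\partial M)\le A(X)\qquad\text{and}\qquad\sys_1(\partial M)\le L(X).
\]
Moreover, $X$ can be chosen so that either both inequalities are strict, or the universal cover of $M$ is isometric to $X$.
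\end{thm}

Neither the bound nor the range \eqref{range} can be improved.

\begin{thm}\label{sharp}
Every $(c,h)$-model $X$ has a compact boundary-essential quotient with systoles $A(X)$ and $L(X)$. If \eqref{range} fails, then $D^2\times T^{n-2}$ carries metrics with $R\ge n(n-1)c$ and $H\ge h$ for which both systoles are arbitrarily large.
\end{thm}

Every model satisfies $\frac12n(n-1)cA+hL\le2\pi$, with equality only if $\tau=0$ (see \eqref{gb} below). Hence Theorem \ref{main} contains Theorem \ref{longa} and extends it, together with its equality case, to $n\le7$. In dimension three the optimal curve is rational.

\begin{cor}\label{three}
If $n=3$ in Theorem \ref{main}, there is $q$ with $0<q<2/(h+\sqrt{h^2+4c})$ such that
\[
\max\Big\{\frac{\sys_2(M,\partial M)}{q},\ \sys_1(\partial M)\Big\}\le
\frac{8\pi q\,(1-hq-cq^2)}{(1+cq^2)^2+4cq^2(1-hq-cq^2)} .
\]
\end{cor}

The next two corollaries supply the bounds that \eqref{linear} misses. The first is a scalar curvature version of Toponogov's bound for simple closed geodesics and of its extension by Hang and Wang \cite{hw}. It is also the positive curvature counterpart of the Brendle--Hung inequality.

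\begin{cor}\label{length}
Let $M$ be as in Theorem \ref{main}, with $R_M\ge n(n-1)$ and $H^{\partial M}\ge h\ge0$. Then
\[
\sys_1(\partial M)\cdot\max_{0\le t\le1}\Big(ht^{n-1}+(n-1)\sqrt{t^{n-2}(1-t^n)}\Big)\le2\pi .
\]
For $h=0$ this reads
\[
\sys_1(\partial M)\le\frac{4\pi}{\sqrt{n(n-2)}}\Big(\frac{n-2}{2n-2}\Big)^{1/n}.
\]
The bound is attained for every $h\ge0$. If equality holds, the universal cover of $M$ is
\begin{equation}\label{hm}
dr^2+\cos^{4/n}\big(\tfrac{nr}2\big)\Big(\tfrac4{n^2}\tan^2\big(\tfrac{nr}2\big)\,d\theta^2+|dy|^2\Big),\qquad0\le r\le r_h,
\end{equation}
where $r_h\in(0,\pi/n)$ solves $n\cot\frac{nr_h}2-(n-2)\tan\frac{nr_h}2=2h$.
\end{cor}

For $n=3$ and $h=0$ the constant is about $1.455\pi$. The cylinder over a hemisphere only reaches $2\pi/\sqrt3$, and the solid Clifford torus in $\Sp^3$ reaches $\sqrt2\,\pi$.

\begin{cor}\label{area}
Let $M$ be as in Theorem \ref{main}, with $R_M\ge0$ and $H^{\partial M}\ge h>0$. Then
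\[
h^2\sys_2(M,\partial M)\le4\pi\Big(1-\frac1n\Big)^n .
\]
The bound is attained. If equality holds, the universal cover of $M$ is the $(0,h)$-model with $b(a)=n/(n-1)$.
\end{cor}

\begin{remark}
The topological assumption cannot be dropped, even from the inequality $\sys_2(M^3,\partial M)\inf R_M\le4\pi$. That inequality is stated without it in \cite[Theorem 1.3]{longa}, but the proof uses $\chi\le1$ for all components of a level set, which fails for spheres. To get a counterexample, replace a ball of radius $\delta$ in $\Sp^2\times\Sp^1$ by a Gromov--Lawson neck with totally geodesic boundary, keeping $R\ge2-\delta$ (see \cite{gl,bd}). Project to $\Sp^2$ and collapse a disc of radius $\delta$. This gives a $(1+O(\delta))$-Lipschitz map that is constant on the neck and is an isomorphism on relative $H_2$. Hence $\sys_2(M,\partial M)\inf R_M\ge8\pi-O(\delta)$.
\end{remark}

The proof of Theorem \ref{main} uses free boundary minimal slicing, as in \cite{bc,bh}, to pass to a disc whose curvature is bounded below in a spectral sense. Only this step needs $n\le7$, and we do not treat higher dimensions. Diameter, isoperimetric and compactness results under such spectral conditions can be found in \cite{cf,xu}. For $c\le0$ we adapt the monotonicity argument of \cite{bh}, with a weight that depends on enclosed area rather than on distance. For $c>0$ that argument has the wrong sign for the models with $\tau<0$, which include \eqref{hm}. We prove instead that extremal discs exist, and then classify them.

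\section{Proof of the Theorems}

Put $\kappa=\frac12n(n-1)c$ and $\beta=\frac{n-1}{2(n-2)}$, and notice that $\beta>\frac12$. Unless stated otherwise, \eqref{range} is in force. A compact, connected, oriented Riemannian surface $D$ with nonempty boundary, together with a smooth function $\phi$, is \textit{admissible} if
\begin{equation}\label{adm}
K-\Delta\phi-\beta|\nabla\phi|^2\ge\kappa\ \text{ in }D,\qquad k_g+\partial_\nu\phi\ge h\ \text{ on }\partial D .
\end{equation}
Here $K$ is the Gaussian curvature, $k_g$ the geodesic curvature and $\nu$ the outward normal. With $b=e^{\phi/(n-2)}$, this says that $D\times_b\R^{n-2}$ has $R\ge2\kappa$ and $H\ge h$. We regard $\phi$ as defined up to a constant, and write $A$ and $L$ for the area and perimeter of $D$. By Gauss--Bonnet,
\begin{equation}\label{gb}
\kappa A+hL+\beta\int_D|\nabla\phi|^2\le2\pi\chi(D).
\end{equation}
For $c<0$ we use the following result.

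\begin{thm}[{\cite[Theorem 1.1]{bh}}]\label{BH}
If $c=-1$ and $h>n-1$, an admissible surface has connected boundary and satisfies $2L^n(h-n+1)<(4\pi/n)^n$.
\end{thm}

Thus every admissible surface is a disc. This follows from \eqref{gb} if $c\ge0$. If $c<0$, it follows from Theorem \ref{BH}, because every other surface has a connected finite cover with disconnected boundary.

We call an admissible disc a \textit{model} if $D\times_b\R^{n-2}$ is a $(c,h)$-model. By \eqref{tube}, this means that equality holds in \eqref{adm}, $D$ is rotationally symmetric, and $b$ is an affine function of the area enclosed by the orbits. In particular, if equality holds in \eqref{adm} and $\phi$ is constant, then $D$ is a geodesic disc in a space form, hence a model. One disc \textit{dominates} another if its area and perimeter are both at least as large, and does so \textit{strictly} if both are larger. Most of the work lies in the next statement.

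\begin{thm}\label{disc}
Every admissible disc is a model or is strictly dominated by a model.
\end{thm}

\subsection{Discs with $c\le0$}

Let $d$ be the distance to $\partial D$, let $r_0=\max d$, and let $\Omega_r=\{d>r\}$. We use the Fiala--Hartman theory of parallel curves in the following form (see \cite[Chapter 4]{sst} and \cite[Section 2]{bh}). There is a positive function $\ell$ on $[0,r_0)$, with $\ell(0^+)=L$, such that $\Area(\Omega_r)=\int_r^{r_0}\ell$ and $\ell(r)-Cr$ is nonincreasing for some $C$. For almost every $r$, the curve $\partial\Omega_r$ is piecewise smooth of length $\ell(r)$, and
\begin{equation}\label{fiala}
\ell'(r)\le-2\pi+\int_{\Omega_r}K .
\end{equation}

\begin{lem}\label{par}
For any sign of $c$ and every $t>1$, an admissible disc satisfies
\begin{equation}\label{It}
t^{n-1}hL+\frac{n-1}2\Big(t^{n-2}(1-t)\frac{L^2}A+cA\,\frac{1-t^n}{1-t}\Big)\le2\pi .
\end{equation}
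If the disc is a model, \eqref{It} also holds for $0<t<1$. In both cases, equality holds exactly for the models with $b(a)=t$. Furthermore, every admissible disc has $L^2+cA^2>0$.
\end{lem}

\begin{proof}
The Lipschitz function $I(r)=2\pi-\int_{\Omega_r}(K-\Delta\phi)$ satisfies $I(0)\ge hL$ and $I(r_0)=2\pi$. By \eqref{adm} and \eqref{fiala}, for almost every $r$,
\[
I'\ge\int_{\partial\Omega_r}(\kappa+\beta|\nabla\phi|^2),\qquad\ell'\le-I+\int_{\partial\Omega_r}\partial_\nu\phi .
\]
Let $B(r)=B_0+B_1\Area(\Omega_r)$ with $B_1>0$, and set
\[
P=B^{n-1}I-\frac{n-1}2B_1B^{n-2}\ell^2+\frac{\kappa}{nB_1}B^n .
\]
Since $B'=-B_1\ell$, wherever $B>0$ we get
\[
P'\ge\beta B^{n-1}\int_{\partial\Omega_r}\Big|\nabla\phi-(n-2)\frac{B_1\ell}{B}\,\nu\Big|^2\ge0 .
\]
The singular part of the derivative of $\ell$ is nonpositive, so $P$ is nondecreasing there. For $B_0=1$ and $B_1=(t-1)/A$, the inequality $P(0^+)\le P(r_0^-)$ gives \eqref{It}. On a model, $\ell$ is smooth, $\ell(r_0)=0$ and \eqref{fiala} is an equality. So the computation is also valid for $B_1<0$, and equality holds in \eqref{It} if and only if $b=B$.

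Now suppose that an admissible disc gives equality for some $t>1$. Then $P$ is constant, $\ell$ is continuous, $\ell(r_0^-)=0$, equality holds in \eqref{adm}, and $b=B(d)$ up to a factor. Hence $|\nabla b|=B_1\ell(d)>0$ on $\{d<r_0\}$, so $d$ is smooth on this set. There the metric is $dr^2+J^2d\vartheta^2$, where $\vartheta$ is arclength on $\partial D$. The first equality in \eqref{adm} is a second order linear equation for $J$ whose coefficients depend only on $r$. By the second, the initial data do not depend on $\vartheta$. So $J=J(r)$. The set $\{d=r_0\}$ has no interior and $\ell(r_0^-)=0$, so this set is a point. Therefore $D$ is a model.

The last assertion needs proof only for $c<0$. Take $B_1=1$ and $B_0=xL-A$, where $0<x<A/L$. Then $P$ vanishes when $B$ reaches $0$, so $P(0^+)\le0$. This gives $2hx\le(n-1)(1-cx^2)$. If $L^2+cA^2\le0$, we could let $x\to(-c)^{-1/2}$ and contradict \eqref{range}.
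\end{proof}

\begin{proof}[Proof of Theorem \ref{disc} for $c\le0$]
The tube with area $A$ and $b(a)=t>0$ has
\[
L^2=4\pi At^{2-n}-2\kappa A^2\int_0^1(1-x)\Big(x+\frac{1-x}t\Big)^{n-2}dx .
\]
The right-hand side decreases from $\infty$ to $-cA^2$ as $t$ increases. So each pair $(A,L)$ with $L^2+cA^2>0$ belongs to a unique tube, whose boundary mean curvature $H(A,L)$ is a continuous function of the pair.

Let $(A,L)$ come from an admissible disc $D$, and let $t$ be the corresponding value. If $t>1$, put $A'=A$. The tube gives equality in \eqref{It} with $H(A,L)$ in place of $h$, so $h\le H(A',L)$. If $t\le1$, choose $A'\ge A$ with $L^2=4\pi A'-\kappa A'^2$. By \eqref{gb},
\[
hL+\beta\int_D|\nabla\phi|^2\le2\pi-\kappa A\le2\pi-\kappa A'=H(A',L)\,L .
\]
In both cases $h\le H(A',L)$, and equality forces $D$ to be a model.

Suppose that $h<H(A',L)$. Admissible discs have bounded perimeter, by \eqref{gb} or Theorem \ref{BH}, so $H(xA',xL)<h$ for large $x$. Hence $H(xA',xL)=h$ for some $x>1$. This is a model that strictly dominates $D$.
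\end{proof}

\subsection{Existence of extremal discs for $c>0$}

In this subsection and the next, $c>0$ and $h\ge0$. Let $\D$ be the closed unit disc in $\mathbb C$, with area measure $dx$ and boundary measure $d\theta$. For a finite measure $\mu$ on $\D$, consider the Neumann potential
\[
G\mu(z)=-\frac1{2\pi}\int\log\big(|z-\zeta|\,|1-\bar\zeta z|\big)\,d\mu(\zeta).
\]
The kernel is symmetric and bounded below. The function $G\mu$ has mean zero on $\partial\D$, and for smooth $\zeta$ it satisfies
\begin{equation}\label{green}
\int_\D\nabla G\mu\cdot\nabla\zeta\,dx=\int\zeta\,d\mu-\frac{\mu(\D)}{2\pi}\int_{\partial\D}\zeta\,d\theta .
\end{equation}
The operator $G$ is bounded from measures to $W^{1,q}$ for $q<2$. If $\mu=f_1\,dx+f_2\,d\theta$ with $f_i\in L^p$ and $p>1$, then $G\mu\in W^{1,q}$ for some $q>2$.

A \textit{weak disc} is a pair $(u,\phi)$ with $\phi\in H^1(\D)$ and $u+\phi=G\mu+\text{const}$, where $\mu$ is a measure on $\D$ such that
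\begin{equation}\label{weak}
\mu(\D)=2\pi,\qquad\mu\ge(\beta|\nabla\phi|^2+\kappa e^{2u})\,dx+he^u\,d\theta .
\end{equation}
We set $A=\int e^{2u}dx$ and $L=\int e^ud\theta$. An admissible disc with metric $e^{2u}|dz|^2$ is a weak disc, with $\mu=-\Delta(u+\phi)\,dx+(1+\partial_r(u+\phi))\,d\theta$. M\"obius transformations $T$ act on weak discs by $(u,\phi)\mapsto(u\circ T+\log|T'|,\phi\circ T)$. They transport $\mu$ and preserve $A$ and $L$.

Normalise $\phi$ to have mean zero on $\partial\D$. Then $u=\bar u+G\mu-\phi$, where $\bar u$ is the mean of $u$ on $\partial\D$. By \eqref{weak}, $\phi$ is uniformly bounded in $H^1$. By the Moser--Trudinger inequality and its trace version, $e^{|\phi|}$ is then uniformly bounded in each $L^q(\D)$ and $L^q(\partial\D)$, $q<\infty$. Also $\kappa A\le2\pi$, so Jensen's inequality bounds $\bar u$ from above.

Call a point \textit{heavy} for $\mu$ if it is interior and has mass $2\pi$, or lies on $\partial\D$ and has mass at least $\pi$. The next lemma is the estimate of Brezis and Merle \cite{bm}.

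\begin{lem}\label{BM}
Let $(u_i,\phi_i)$ be weak discs with $\mu_i\rightharpoonup\mu$, and suppose that $z_0$ is not heavy for $\mu$. Then, for some $p>1$, some neighbourhood $\Omega$ of $z_0$ and large $i$, the functions $e^{u_i-\bar u_i}$ are bounded in $L^{2p}(\Omega)$ and in $L^p(\Omega\cap\partial\D)$.
\end{lem}

\begin{proof}
Let $z_0\in\partial\D$. Choose a neighbourhood $\Omega'$ with $\mu_i(\Omega')\le\pi\delta$ for large $i$, where $\delta<1$. Since $|1-\bar\zeta z|\ge|z-\zeta|$, Jensen's inequality gives, near $z_0$,
\[
e^{qG\mu_i(z)}\le\frac{C}{\mu_i(\Omega')}\int_{\Omega'}|z-\zeta|^{-q\delta}\,d\mu_i(\zeta).
\]
This has bounded area integral if $q\delta<2$, and bounded boundary integral if $q\delta<1$. For interior $z_0$, the factor $|1-\bar\zeta z|$ is bounded below, and the same estimate holds with $\mu_i(\Omega')\le2\pi\delta$. H\"older's inequality takes care of $e^{-\phi_i}$.
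\end{proof}

\begin{lem}\label{light}
A weak disc has no heavy points. Consequently $e^{2u}\in L^p(\D)$ and $e^u\in L^p(\partial\D)$ for some $p>1$.
\end{lem}

\begin{proof}
There is no interior heavy point because $\mu\ge\kappa e^{2u}dx$. Suppose there is one on the boundary. Map the disc conformally to the strip $\R\times(0,\pi)$, sending this point to $+\infty$. Let $U(t)$ and $\Phi(t)$ be the means over $\{t\}\times(0,\pi)$ of the transformed functions $u$ and $\phi$. Let $S_t$ be the part of the closed strip to the right of $t$, together with $+\infty$. Testing \eqref{green} with functions of $t$ alone, we get, for almost every $t$,
\[
(U+\Phi)'(t)=\frac{\mu(S_t)-\pi}{\pi}\ge\beta\int_t^\infty\Phi'^2 .
\]
Therefore, for $t\ge1$,
\[
U(t)\ge-C+\int_1^t\big(\beta x\,\Phi'(x)^2-\Phi'(x)\big)\,dx\ge-C-\frac{\log t}{4\beta}.
\]
As $\beta>\frac12$, this gives $A\ge\pi\int e^{2U}dt=\infty$, a contradiction. The integrability follows from Lemma \ref{BM}, applied to a constant sequence.
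\end{proof}

\begin{lem}\label{compact}
Given $A_0,L_0>0$, the pairs $(A,L)$ of weak discs with $A\ge A_0$ and $L\ge L_0$ form a compact set.
\end{lem}

\begin{proof}
Take a sequence of such discs and put $\alpha_i=e^{2u_i}dx$. We pass to subsequences freely, and assume that $A_i\to A$. We claim that $\bar u_i$ is bounded below after suitable M\"obius transformations.

Otherwise $\bar u_i\to-\infty$ for every choice of transformations. For any such choice, Lemma \ref{BM} shows that the limit of $\alpha_i$ is carried by the heavy points of the limit of $\mu_i$. Since $L_i\ge L_0$, it also shows that some boundary point is heavy. So there are at most two heavy points, all on $\partial\D$.

By Hersch's lemma \cite{hersch}, we can arrange that $\int z\,d\alpha_i=0$. After a rotation, it follows that $\alpha_i\rightharpoonup\frac A2(\delta_1+\delta_{-1})$ and $\mu_i\rightharpoonup\pi(\delta_1+\delta_{-1})$. Let $\alpha_i^+$ be the restriction of $\alpha_i$ to $\{\operatorname{Re}z>0\}$, and $\mu_i^-$ that of $\mu_i$ to $\{\operatorname{Re}z<0\}$. Apply Hersch's lemma again to find $T_i(z)=(z-a_i)/(1-\bar a_iz)$ with $\int T_i\,d\alpha_i^+=0$. Since $\alpha_i^+$ concentrates at $1$, we have $a_i\to1$. Thus $T_i\to-1$ uniformly on the left half-disc, and $(T_i)_*\mu_i^-\rightharpoonup\pi\delta_{-1}$.

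So $-1$ is heavy for the limit $\mu'$ of $(T_i)_*\mu_i$. The limit of $(T_i)_*\alpha_i^+$ has centre of mass $0$ and is carried by heavy points of $\mu'$. It must therefore be $\frac A4(\delta_1+\delta_{-1})$, and $1$ is heavy too. But $\mu_i\ge\mu_i^-+\kappa\alpha_i^+$, so $\mu'(\{-1\})\ge\pi+\kappa A/4$. Hence $\mu'(\D)>2\pi$, which proves the claim.

We may now assume that $\bar u_i$ converges, $\mu_i\rightharpoonup\mu$, $\phi_i\rightharpoonup\phi$ in $H^1$, and $u_i\to u$ almost everywhere on $\D$ and on $\partial\D$. By Fatou's lemma and lower semicontinuity, $(u,\phi)$ is a weak disc. Lemmas \ref{light} and \ref{BM} show that $e^{2u_i}$ and $e^{u_i}$ are uniformly integrable on $\D$ and $\partial\D$, respectively. So the areas and perimeters converge to those of $(u,\phi)$.
\end{proof}

A weak disc is \textit{extremal} if no weak disc strictly dominates it. Maximising $A+L$ in Lemma \ref{compact}, we see that every weak disc is dominated by an extremal one.

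\begin{lem}\label{EL}
An extremal weak disc is smooth and satisfies \eqref{adm} with equality. Moreover, there are $\lambda_1,\lambda_2\ge0$ such that $\rho=e^{2\beta\phi}$ satisfies, in the metric $e^{2u}|dz|^2$,
\begin{equation}\label{rho}
\Delta\rho=2(\lambda_1-\kappa\rho),\qquad\partial_\nu\rho=h\rho-\lambda_2 .
\end{equation}
\end{lem}

\begin{proof}
Let $\sigma\ge0$ be the difference of the two sides of the inequality in \eqref{weak}. For $(v,\xi,s)$ near $0$ in $H^1\times C^1(\D)\times\R$, put $\tilde u=u+v-sG\sigma$ and $\tilde\phi=\phi+\xi$. Define $\mathcal E(v,\xi,s)\in(H^1)^*$ by
\begin{align*}
\langle\mathcal E,\zeta\rangle={}&\int_\D\nabla(v+\xi)\cdot\nabla\zeta\,dx
-\int_\D\big(\beta|\nabla\tilde\phi|^2-\beta|\nabla\phi|^2+\kappa e^{2\tilde u}-\kappa e^{2u}\big)\zeta\,dx\\
&+\int_{\partial\D}\Big(\frac{s\,\sigma(\D)}{2\pi}-he^{\tilde u}+he^u\Big)\zeta\,d\theta .
\end{align*}
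By \eqref{green}, if $\mathcal E=0$ then $(\tilde u,\tilde\phi)$ is a weak disc, with $(1-s)\sigma$ in place of $\sigma$. A small power of $e^{|G\sigma|}$ is integrable on $\D$ and on $\partial\D$, as in Lemma \ref{BM}. Together with Lemma \ref{light} and Moser--Trudinger, this shows that $\mathcal E$, $A$ and $L$ are $C^1$ near $0$. The derivative of $\mathcal E$ in $v$ is a compact perturbation of an isomorphism, so the differential $d\mathcal E$ at $0$ has closed range.

Suppose that $0\ne\rho\in H^1$ and $\lambda_1,\lambda_2\in\R$ satisfy
\begin{equation}\label{mult}
\langle d\mathcal E,\rho\rangle+\lambda_1\,dA+\lambda_2\,dL=0 .
\end{equation}
Variations in $v$ give
\begin{equation}\label{vvar}
\int\nabla\rho\cdot\nabla v\,dx=\int v\,d\varpi,\qquad\varpi=2(\kappa\rho-\lambda_1)e^{2u}dx+(h\rho-\lambda_2)e^ud\theta .
\end{equation}
So $\rho=\bar\rho+G\varpi$, where $\bar\rho$ is the boundary mean. Thus $\rho\in W^{1,q}$ for some $q>2$, and $\rho$ is H\"older continuous. Variations in $s$ and $\xi$ give
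\[
0=\sigma(\D)\bar\rho+\int G\sigma\,d\varpi=\int\rho\,d\sigma,\qquad
\int(\nabla\rho-2\beta\rho\nabla\phi)\cdot\nabla\xi\,dx=0 .
\]
The last identity extends to all $\xi\in H^1$. Taking $\xi=\arctan(\rho/\varepsilon)$ and using Cauchy--Schwarz, we get
\[
\int\frac{|\nabla\rho|^2}{\rho^2+\varepsilon^2}\,dx\le4\beta^2\int|\nabla\phi|^2dx .
\]
Since $\rho\ne0$, letting $\varepsilon\to0$ and using the Poincar\'e inequality shows that $\log|\rho|\in H^1$. So all negative powers of $|\rho|$ are integrable. Being H\"older continuous, $\rho$ then has no zeros on $\D$. Hence $\sigma=0$, and the choice $\xi=\log|\rho|-2\beta\phi$ shows that $\rho$ is a constant multiple of $e^{2\beta\phi}$. Finally, $v=1$ in \eqref{vvar} gives
\begin{equation}\label{sign}
2\kappa\int\rho e^{2u}dx+h\int\rho e^ud\theta=2\lambda_1A+\lambda_2L .
\end{equation}

In particular, \eqref{mult} has no solution $\rho\ne0$ with $\lambda_1=\lambda_2=0$. So $d\mathcal E$ is onto, and by Lyusternik's theorem every vector in its kernel is tangent to a curve in $\{\mathcal E=0\}$. By extremality, the image of this kernel under $(dA,dL)$ is a subspace of $\R^2$ that misses the open positive quadrant. It is therefore annihilated by a nonzero pair $\lambda_1,\lambda_2\ge0$, and \eqref{mult} holds for some $\rho\in H^1$. By \eqref{sign}, $\rho$ is nonzero and positive. After rescaling the multipliers, $\rho=e^{2\beta\phi}$.

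Now $\phi\in W^{1,q}$ with $q>2$ and $\sigma=0$, so $\mu$ has densities in $L^p$ for some $p>1$. Hence $u$ is H\"older continuous. Schauder estimates, applied alternately to the Neumann problems for $\rho$ and $u+\phi$, give smoothness up to the boundary. Then $\sigma=0$ is equality in \eqref{adm}, and \eqref{vvar} is \eqref{rho}.
\end{proof}

\subsection{Classification of extremal discs}

\begin{lem}\label{class}
A smooth disc satisfying the conclusions of Lemma \ref{EL} is a model.
\end{lem}

The proof has four steps. The first is a Hopf differential argument. The last two adapt the four-vertex theorem for curves bounding immersed surfaces \cite{pinkall} and Otsuki's period estimate for rotational minimal hypersurfaces \cite{otsuki}.

\begin{proof}
\textit{Step 1: $\nabla b$ is conformal.} We have $\rho=b^{n-1}$. Put $\alpha=\frac{2\lambda_1}{n-1}$, $\lambda=\frac{\lambda_2}{n-1}$ and $\eta=\frac h{n-1}$, which are all nonnegative. The equations become
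\begin{gather}
\Delta b+(n-2)\frac{|\nabla b|^2}b=\alpha b^{2-n}-ncb,\label{b}\\
K=\kappa+(n-2)\frac{\Delta b}b+\frac{(n-2)(n-3)}2\frac{|\nabla b|^2}{b^2},\label{K}
\end{gather}
and, along the boundary,
\[
\partial_\nu b=p(b):=\eta b-\lambda b^{2-n},\qquad k_g=h-(n-2)\frac{p(b)}b=p'(b).
\]
Let $S=\Hess b-\frac12(\Delta b)g$. Then
\[
b^{2-n}\operatorname{div}(b^{n-2}S)=\tfrac12d\Delta b+K\,db+\frac{n-2}{2b}\big(d|\nabla b|^2-\Delta b\,db\big),
\]
which vanishes by \eqref{b}, its derivative, and \eqref{K}. Denote by a dot the arclength derivative along $\partial D$. The mixed component of $S$ on $\partial D$ is $p'(b)\dot b-k_g\dot b=0$. So $b^{n-2}S$ defines a holomorphic quadratic differential on a disc that is real along the boundary. Hence $S=0$.

If $b$ is constant we are done, so assume it is not. From $d|\nabla b|^2=\Delta b\,db$ and \eqref{b} we get, for some constant $\gamma$,
\[
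|\nabla b|^2=V(b):=b^{2-n}U(b),\qquad U(b)=\gamma+\alpha b-cb^n .
\]
It follows that $\Hess b=\frac12V'(b)g$ and $K=-\frac12V''(b)$, and that the rotation of $\nabla b$ by a right angle is a Killing field. If $b$ is constant on $\partial D$, this field is tangent to $\partial D$. Then $D$ is rotationally symmetric and $|\nabla b|$ is proportional to the length of the orbits. So $b$ is affine in the enclosed area, and $D$ is a model.

It remains to exclude the case $b(\partial D)=[b_1,b_2]$ with $b_1<b_2$.

\smallskip
\textit{Step 2: critical points.} Along the boundary, $\dot b^2=E(b)$ and $\ddot b=\frac12E'(b)$, where $E=V-p^2$. The function
\begin{equation}\label{E}
b^{n-2}E=\gamma+(\alpha+2\eta\lambda)b-(c+\eta^2)b^n-\lambda^2b^{2-n}
\end{equation}
is strictly concave on $(0,\infty)$. So $b_1$ and $b_2$ are simple zeros of $E$, with $E>0$ between them and $E<0$ outside $[b_1,b_2]$. Thus $\partial D$ splits into $2m$ arcs, on each of which $b$ runs monotonically between $b_1$ and $b_2$. Similarly, $U$ is strictly concave and somewhere positive. So the zeros of $V$, and those of the holomorphic vector field $\nabla b$, are simple.

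Let $Z$ and $Z'$ count the interior and boundary zeros of $\nabla b$, and let $\epsilon_i=\operatorname{sgn}p(b_i)$. Since $p'\ge0$, we have $\epsilon_1\le\epsilon_2$. Each vanishing $\epsilon_i$ contributes $m$ to $Z'$. On $\partial\D$ we have $\nabla b=e^{-u}z(p+i\dot b)$. Along an increasing arc, the argument of $p+i\sqrt E$ goes from $\frac\pi2(1-\epsilon_1)$ to $\frac\pi2(1-\epsilon_2)$, and a decreasing arc contributes the same change. The argument principle gives
\[
Z+\tfrac12Z'=1-\tfrac m2(\epsilon_2-\epsilon_1).
\]
This leaves three possibilities.
\begin{itemize}
\item[(i)] $p<0$ on $[b_1,b_2]$. The only critical point is an interior maximum, with value $b_*>b_2$.
\item[(ii)] $p>0$ on $[b_1,b_2]$. The only critical point is an interior minimum, with value $b_*<b_1$.
\item[(iii)] $p(b_*)=0$ for some $b_*\in[b_1,b_2]$. Then $Z=1-m$, so $m=1$ and $Z=0$.
\end{itemize}

We record two facts. First, the field $\nabla b/V(b)$ is divergence-free away from the critical points. Its flux out of a critical point is $4\pi/V'(b)$ at an interior point, and half of that at a boundary point. Second, the function
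\[
\Gamma=V'^2-2VV''+n(n-2)\frac{V^2}{b^2}
\quad\text{satisfies}\quad
\Gamma'=-2(n-2)V\Big(\frac{(2n-3)\alpha}{b^n}+\frac{nc}b\Big).
\]
So $\Gamma$ is strictly decreasing on $b(D)$.

If $p\equiv0$, the field $\nabla b/V$ is tangent to $\partial D$, and the fluxes out of the two boundary critical points cancel. Then $\Gamma(b_1)=V'(b_1)^2=V'(b_2)^2=\Gamma(b_2)$, which is impossible. So $\eta+\lambda>0$ and $p'>0$. In each of the three cases, $b_*$ is now the only possible zero of $V$ in $b(D)$, and
\begin{equation}\label{pG}
p\cdot(\Gamma-\Gamma(b_*))\le0\quad\text{on }[b_1,b_2].
\end{equation}

\smallskip
\textit{Step 3: $m\ge2$.} Let
\[
Y=\frac{V'^2-2VV''-\Gamma(b_*)}{4V^2}.
\]
The numerator has derivative $-2VV'''$, so it vanishes to second order at $b_*$ if $V(b_*)=0$. Thus $Y$ is smooth on $b(D)$, and $Y'V+2YV'=-\frac12V'''$. The function $\Xi=u_{zz}-u_z^2+Y(b)\,b_z^2$ is holomorphic, because
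\[
\Xi_{\bar z}=-\tfrac14e^{2u}K_z+\tfrac14e^{2u}(Y'V+2YV')\,b_z=0 .
\]
On $\partial\D$, the identity $k_g=e^{-u}(1+\partial_ru)$ gives
\[
\operatorname{Im}(z^2\Xi)=-\tfrac12e^{2u}(\dot k_g+Yp\,\dot b)=-\tfrac12e^{2u}(p''+Yp)\,\dot b .
\]
By \eqref{pG}, on $(b_1,b_2)$ we have
\[
p''+Yp=\frac{p\,(\Gamma-\Gamma(b_*))}{4V^2}-\frac{n-2}4\Big(\frac{(3n-4)\lambda}{b^n}+\frac{n\eta}b\Big)<0 .
\]
So $\operatorname{Im}(z^2\Xi)$ has the sign of $\dot b$. It is also orthogonal to $1$, $\cos\theta$ and $\sin\theta$. If $m=1$, some linear combination of these three functions has the sign of $\dot b$ everywhere, a contradiction. Hence $m\ge2$, and we are in case (i) or (ii).

\smallskip
\textit{Step 4: $m<2$.} Computing the flux of $\nabla b/V$ through $\partial D$, we find
\begin{equation}\label{period}
|V'(b_*)|\int_{b_1}^{b_2}\frac{|p|\,db}{V\sqrt E}=\frac{2\pi}m .
\end{equation}
Let $\mathcal I$ be the smallest interval containing $b_1$, $b_2$ and $b_*$. The function $p$ has no zero on $\mathcal I$, since $p^2>V\ge0$ on $\mathcal I\setminus[b_1,b_2]$. Put $x=b^n$ in case (i) and $x=b$ in case (ii), with corresponding values $x_1,x_2,x_*$. Consider the positive continuous function on $\mathcal I$ given by
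\[
Q=\frac{|V'(b_*)|\,|x-x_*|}{x'(b)\,V}\;|p|\,\sqrt{\frac{(x-x_1)(x_2-x)}{E}} .
\]
The left-hand side of \eqref{period} equals
\[
\int_{x_1}^{x_2}\frac{Q\,dx}{|x-x_*|\sqrt{(x-x_1)(x_2-x)}} .
\]
Since $E(b_*)=-p(b_*)^2$, we have $Q(b_*)=\sqrt{(x_*-x_1)(x_*-x_2)}$. With this constant in place of $Q$, the last integral equals $\pi$. So it is enough to show that $Q$ increases strictly with $|b-b_*|$. We use the Hermite--Genocchi formula: if $F(x_1)=F(x_2)=0$, then
\begin{equation}\label{HG}
\frac{F(x)}{(x-x_1)(x_2-x)}=-\int F''(t_0x+t_1x_1+t_2x_2)\,dt_1\,dt_2 ,
\end{equation}
where the integral is over $t_i\ge0$, $t_0+t_1+t_2=1$.

In case (i), let
\[
F=b^{2n-2}E=\gamma x+(\alpha+2\eta\lambda)x^{1+1/n}-(c+\eta^2)x^2-\lambda^2x^{2/n}.
\]
Up to a positive constant,
\[
Q=\frac{x_*-x}{U}\cdot(\lambda-\eta b^{n-1})\cdot\Big(\frac{F}{(x-x_1)(x_2-x)}\Big)^{-1/2}.
\]
The first factor is nonincreasing, because $U=\gamma+\alpha x^{1/n}-cx$ is concave in $x$ and vanishes at $x_*$. The second is clearly nonincreasing. Here $\lambda>0$, so $F'''<0$, and the third factor is strictly decreasing by \eqref{HG}.

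In case (ii), let $F=b^{n-2}E$. Up to a positive constant,
\[
Q=\frac{b-b_*}{U}\cdot(\eta b^{n-1}-\lambda)\cdot\Big(\frac{b^{2-n}F}{(b-b_1)(b_2-b)}\Big)^{-1/2}.
\]
The first factor is strictly increasing by the strict concavity of $U$, and the second is nondecreasing. By \eqref{E}, $-F''(y)=C_1y^{n-2}+C_2y^{-n}$ with $C_1,C_2\ge0$. For $y=t_0b+t_1b_1+t_2b_2$, both $b^{2-n}y^{n-2}$ and $b^{2-n}y^{-n}$ are nonincreasing in $b$. So the third factor is nondecreasing by \eqref{HG}.

In both cases $2\pi/m>\pi$, which contradicts Step 3.
\end{proof}

\begin{proof}[Proof of Theorem \ref{disc} for $c>0$]
By Lemmas \ref{EL} and \ref{class}, extremal weak discs are models. If an admissible disc is not extremal, it is strictly dominated by a weak disc, which is in turn dominated by an extremal one.
\end{proof}

\subsection{From discs to manifolds}

For the equality case we follow the foliation method of \cite{bbn,ambrozio}.

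\begin{proof}[Proof of Theorem \ref{main}]
Let $2\le k\le n$ and $j=n-k$. A \textit{$k$-slice} is a compact, connected, oriented immersed manifold $(\Sigma^k,\partial\Sigma)\to(M,\partial M)$, with a smooth function $f$, such that:
\begin{itemize}
\item[(a)] the class $[\partial\Sigma]\frown(\omega_1\smile\dots\smile\omega_{k-2})$ is nonzero in $H_1(\partial M;\Z)$;
\item[(b)] $\mathcal R(\Sigma,f):=R_\Sigma-2j\Delta f-j(j+1)|\nabla f|^2\ge2\kappa$ and $H^{\partial\Sigma}+j\partial_\nu f\ge h$.
\end{itemize}
The two quantities in (b) are the scalar and mean curvatures of $\Sigma\times_{e^f}\R^j$. The manifold $M$ is an $n$-slice. A $2$-slice is an admissible disc, with $\phi=(n-2)f$, and (a) gives $A\ge\sys_2(M,\partial M)$ and $L\ge\sys_1(\partial M)$.

Let $(\Sigma,f)$ be a $k$-slice with $k\ge3$. Let $S$ be an immersed hypersurface meeting $\partial\Sigma$ orthogonally along $\partial S$, with unit normal $N$, second fundamental form $A_S$ and weighted mean curvature $\mathcal H=H_S+j\partial_Nf$. By the Gauss equation in the warped product, the variation of $\mathcal H$ under a normal velocity $\psi$ is
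\begin{align*}
\mathcal J\psi={}&-\Delta_S\psi-j\langle\nabla^Sf,\nabla^S\psi\rangle+\tfrac12\big(R_S-2j\Delta_Sf-j(j+1)|\nabla^Sf|^2\big)\psi\\
&-\tfrac12\big(\mathcal R(\Sigma,f)+|A_S|^2+j(\partial_Nf)^2+\mathcal H^2\big)\psi .
\end{align*}
Variations that preserve orthogonality satisfy
\begin{equation}\label{robin}
\partial_\nu\psi=(H^{\partial\Sigma}-H^{\partial S})\psi .
\end{equation}
Suppose that $\psi>0$ satisfies \eqref{robin}, and put $\tilde f=(jf+\log\psi)/(j+1)$. Then we have $H^{\partial S}+(j+1)\partial_\nu\tilde f=H^{\partial\Sigma}+j\partial_\nu f$ and
\begin{equation}\label{SY}
\mathcal R(S,\tilde f)=\mathcal R(\Sigma,f)+\frac{2\mathcal J\psi}\psi+|A_S|^2+j(\partial_Nf)^2+\mathcal H^2+\frac j{j+1}|\nabla^S(f-\log\psi)|^2 .
\end{equation}

Call such a hypersurface $S$ \textit{minimising} if it is compact, connected and oriented, satisfies (a) in dimension $k-1$, and minimises $\int_Se^{jf}$ in its class in $H_{k-1}(\Sigma,\partial\Sigma;\Z)$. Since $k\le7$, the class dual to $\omega_{k-2}$ contains a weighted minimiser that is a sum of smooth, oriented, properly embedded free boundary hypersurfaces (see \cite{gruter} and \cite[Section 4]{bh}). One of these satisfies (a), so it is minimising. On a minimising hypersurface we have $\mathcal H=0$, and the first eigenfunction $\psi>0$ of $\mathcal J$ under \eqref{robin} has $\mathcal J\psi\ge0$. By \eqref{SY}, $(S,\tilde f)$ is then a $(k-1)$-slice.

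If some model has $A>\sys_2(M,\partial M)$ and $L>\sys_1(\partial M)$, there is nothing to prove. Assume that none does. We show by induction on $k$ that every $k$-slice has the following properties. Equality holds in (b); the slice is covered by $D\times_b\R^{k-2}$ for a model disc with $A\ge\sys_2(M,\partial M)$ and $L\ge\sys_1(\partial M)$; and, if $k<n$, the function $f-\log b$ is constant. The case $k=n$ is the theorem, and the case $k=2$ follows from Theorem \ref{disc}.

Let $k\ge3$ and let $S$ be minimising, with first eigenfunction $\psi$. By the inductive hypothesis and \eqref{SY}, equality holds in (b) for $\Sigma$ along $S$, and
\begin{equation}\label{inf}
\mathcal J\psi=0,\qquad A_S=0,\qquad j\,\partial_Nf=0,\qquad j\,\nabla^S(f-\log\psi)=0 .
\end{equation}
In particular $\tilde f-\log\psi$ is constant, so $\psi$ lifts to a multiple of $b$.

The kernel of $\mathcal J$ is spanned by $\psi>0$, so the constants are a complement to its range. As in \cite{ambrozio}, the implicit function theorem gives free boundary hypersurfaces $S_t$ with $S_0=S$, constant weighted mean curvature $\mathcal H(t)$, and normal velocity $\psi_t>0$. Then $\mathcal J_t\psi_t=\mathcal H'(t)$, and $\psi_t$ satisfies \eqref{robin}. If $\mathcal H'(t)>0$ for some $t$, then \eqref{SY} produces a $(k-1)$-slice with strict inequality in (b), which is impossible. So $\mathcal H'\le0$. By the first variation formula, the weighted volume of $S_t$ is at most that of $S$. Therefore every $S_t$ is minimising and satisfies \eqref{inf}, with $\psi_t$ in place of $\psi$.

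Parametrise the family by its normal flow, which preserves $\partial\Sigma$. By \eqref{inf}, the metric is $g_S+\psi_t^2dt^2$, and $g_S$ and $jf$ do not depend on $t$. Since equality holds in (b), neither do $\mathcal J_t$ and \eqref{robin}. So $\psi_t$ is a multiple of $\psi$. After reparametrising $t$, we obtain a local isometry $S\times_\psi(-\varepsilon,\varepsilon)\to\Sigma$ that maps boundary to boundary.

Such a local isometry extends to any finite endpoint of its interval, by compactness of $\Sigma$. The last leaf has the same homology class and weighted volume as $S$. It is thus minimising, and the construction continues past it. We get a local isometry $S\times_\psi\R\to\Sigma$ that preserves the boundary. Its domain is complete, so it is a covering map. Since $S$ is covered by $D\times_b\R^{k-3}$ and $\psi$ is a multiple of $b$, the induction is complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
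For any Riemannian disc $D$ and any $b>0$, let $M=D\times_b(\R^{n-2}/\Lambda\Z^{n-2})$. This manifold is boundary-essential. The projection onto $D$ is $1$-Lipschitz and is an isomorphism on relative $H_2$, so $\sys_2(M,\partial M)=A$. For large $\Lambda$ we also have $\sys_1(\partial M)=L$. This proves the first statement. For the second, it suffices to find discs that satisfy \eqref{adm} and have arbitrarily large $A$ and $L$.

If $c=0$ and $h\le0$, take large flat discs. If $c=-1$ and $h\le n-1$, take the tubes with $\tau=n/2$ and $a\to\infty$, which are pieces of the Horowitz--Myers metric. They have $W=\frac4{n^2}(b^2-b^{2-n})$, and their boundaries have mean curvature
\[
\frac{n-1-\frac{n-2}2b^{-n}}{\sqrt{1-b^{-n}}}>n-1 .
\]
If $\kappa=1$ and $h<0$, take $\phi=0$ on the ellipse $x^2/\Lambda^2+y^2/\delta^2\le1$, with the metric $\cos^2y\,dx^2+dy^2$ of curvature $1$. The Christoffel symbols are $O(\delta)$, so $k_g\ge-C\delta$ with $C$ independent of $\Lambda$. Fix a small $\delta$ and let $\Lambda\to\infty$. All other cases follow by scaling.
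\end{proof}

It remains to compute with the models.

\begin{proof}[Proof of Corollary \ref{three}]
For $n=3$ we have $bW=2s-3cs^2-c\tau s^3$. Put $t=b(a)$, $w=\sqrt{W(a)}$ and $q=a/w=A/L$. This formula at $s=a$ and the condition on the mean curvature read
\[
w\big(t(1+cq^2)+2cq^2\big)=2q,\qquad w\big(ht^2+cq(2t^2+2t-1)\big)=2t-1 .
\]
Eliminating $w$ gives $2t(1-hq-cq^2)=1+cq^2$. The first equation forces $1+cq^2>0$, so $1-hq-cq^2>0$ as well. These two conditions describe the stated interval for $q$. Substituting $t$ into the first equation shows that $L=2\pi w$ is the stated rational function.
\end{proof}

\begin{proof}[Proof of Corollary \ref{length}]
Let $\Theta(t)=ht^{n-1}+(n-1)\sqrt{t^{n-2}(1-t^n)}$, whose maximum on $[0,1]$ is interior. For a $(1,h)$-model and $0<t<1$, inequality \eqref{It} and the inequality of arithmetic and geometric means give $L\,\Theta(t)\le2\pi$. Equality holds if and only if $t=b(a)$ and $\tau^2t^{n-2}W(a)=1-t^n$. For $\tau\ne0$ we have
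\[
\tau^2b^{n-2}W=1-b^n+(2\tau+n)(b-1),
\]
so the last condition means $\tau=-n/2$. The substitution $b=\cos^{2/n}(nr/2)$ turns this tube into \eqref{hm}. The mean curvature of its level sets is $\frac n2\cot\frac{nr}2-\frac{n-2}2\tan\frac{nr}2$, which takes the value $h$ exactly once. So this model is the only one with $L\max\Theta=2\pi$. Now apply Theorems \ref{main} and \ref{sharp}. For $h=0$, the maximum of $\Theta$ is at $t^n=\frac{n-2}{2n-2}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{area}]
For $c=0$ we have $b^{n-2}W=2s$. The $(0,h)$-models are therefore parametrised by $t=b(a)>\frac{n-2}{n-1}$, with
\[
hL=2\pi\,\frac{(n-1)t-(n-2)}{t^{n-1}},\qquad h^2A=\pi\,\frac{\big((n-1)t-(n-2)\big)^2}{t^n}.
\]
The second expression has a unique maximum, at $t=n/(n-1)$, where it equals $4\pi(1-1/n)^n$. Theorems \ref{main} and \ref{sharp} complete the proof.
\end{proof}

\end{document}
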